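\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\fK}{\mathfrak K}
\newcommand{\rd}{\mathrm d}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Large Deviation Principles via Semiconcavity\\ of Spherical Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

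\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of the large deviation principle of Belinschi, Guionnet and Huang for the diagonal of a randomly rotated matrix. Pr\'ekopa's theorem and an integration by parts on the circle show that the limiting spherical integral is differentiable along step functions. The lower bound then follows from the G\"artner--Ellis theorem in a fixed finite dimension. We recover, with no additional hypothesis,
\begin{enumerate}
\item the large deviation principle for the diagonal entries of $UB_NU^*$, where $U$ is Haar distributed on either the orthogonal or the unitary group,
\item the large deviation principle for Kostka numbers.
\end{enumerate}
\end{abstract}

\section{Introduction}

Large deviations of random matrices are best understood when the quantity of interest has an explicit density, as for the eigenvalues of the Gaussian ensembles \cite{BAG}. Without such a formula, one can try Cram\'er's method and tilt the law by an exponential weight whose total mass can be estimated. For rotation invariant models, this mass is a spherical integral. Let $U$ be Haar distributed on the orthogonal group ($\beta=1$) or on the unitary group ($\beta=2$). Guionnet and Zeitouni \cite{GZ,GZadd} proved that if the spectral measures of $A_N$ and $B_N$ converge to $\mu_A$ and $\mu_B$, then
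\begin{equation}\label{e:defI}
I(\mu_A,\mu_B)=\lim_{N\to\infty}\frac{1}{\beta N^2}\log\int e^{\frac{\beta N}{2}\Tr(A_NUB_NU^*)}\,\rd U
\end{equation}
exists and does not depend on $\beta$. The precise statement is Theorem \ref{t:GZ} below.

When $A_N$ is diagonal, the integral in \eqref{e:defI} is the Laplace transform of the diagonal of $X=UB_NU^*$. If $b_1\leq\dots\leq b_N$ are the eigenvalues of $B_N$, this diagonal obeys the Schur--Horn inequalities \cite{Horn}: for every set $Q$ of $r$ indices,
\begin{equation}\label{e:SH}
\sum_{i\in Q}X_{ii}\leq b_{N-r+1}+\dots+b_N,\qquad\text{with equality if }r=N.
\end{equation}
Belinschi, Guionnet and Huang \cite{BGH} proved that the empirical measure of the $X_{ii}$ satisfies a large deviation principle whose rate function is a Legendre transform of $I$. They obtained a similar result for Kostka numbers, which Huang and McSwiggen \cite{HM} extended to the other classical root systems.

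The difficulty lies in the lower bound, for which one must rule out corners of $I$. In \cite{BGH} this is done by proving that the non-commutative law of $(A_N,X)$ converges under the tilted measure, using nonintersecting Brownian bridges, free probability and loop equations. The derivative of $I$ is read off from this law. An optimal tilt is then constructed when the Schur--Horn inequalities are strict, and the remaining measures are reached by approximation.

For $\beta=2$ another route is available, because the diagonal has a log-concave density. Narayanan and Srivastava \cite{NSr} used this to compare the density with a Legendre transform at finite $N$, under nondegeneracy conditions. They also record Leake's observation that similar bounds for Kostka numbers follow from the theory of Lorentzian polynomials \cite{BLP,HMMS}. Related large deviation principles for hives and Gelfand--Tsetlin patterns are proved in \cite{NSh,JP}. Log-concavity of the density fails for $\beta=1$: already for $N=2$, the entry $X_{11}$ has an arcsine law. We know of no proof of the orthogonal case other than that of \cite{BGH}.

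We use log-concavity in the tilt instead. For $\beta=2$, the spherical integral is log-convex in the eigenvalues of $A_N$, and it becomes log-concave once it is multiplied by their Vandermonde determinant. Having a corner is incompatible with these two properties, except in the directions which split a multiple eigenvalue, and those are handled by rotations in coordinate planes. The conclusion is a property of $I$, so it serves for both values of $\beta$. We apply it only to tilts which are constant on $k$ blocks of indices, with $k$ fixed. The G\"artner--Ellis theorem then gives the cost of prescribing the $k$ block traces of $X$. Given these traces, the diagonal is typically almost constant on each block, and the lower bound follows. The proof does not need the variational formula for $I$, the limit of the tilted law, or the existence of an optimal tilt.

\subsection{Main Results}

Fix $\fK>0$. Let $\cM$ be the set of probability measures on $\bR$ with finite first moment, and let $\cM([-\fK,\fK])$ consist of those supported on $[-\fK,\fK]$. We write $T_\mu:(0,1)\to\bR$ for the nondecreasing quantile function of $\mu$, and
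\[
\rd_W(\mu,\nu)=\int_0^1|T_\mu-T_\nu|\,\rd x,\qquad \bB_\delta(\mu)=\{\nu\in\cM:\rd_W(\nu,\mu)<\delta\}
\]
for the Wasserstein distance and its balls. On the compact set $\cM([-\fK,\fK])$, this distance metrizes weak convergence. The limits as $\delta\to0$ below are the same for any other such metric.

The following is the main theorem \cite[Theorem 1.1]{BGH}.

\begin{theorem}\label{t:UBU}
Let $\beta\in\{1,2\}$. Let $B_N$ be deterministic self-adjoint $N\times N$ matrices, real if $\beta=1$, whose spectra lie in $[-\fK,\fK]$ and whose spectral measures converge weakly to $\mu_B$. For $\mu\in\cM([-\fK,\fK])$, set
\[
\cI^{\mathsf D}(\mu)=\sup_{\nu\in\cM}\left\{\frac12\int_0^1T_\nu T_\mu\,\rd x-I(\nu,\mu_B)\right\}.
\]
\begin{enumerate}
\item The function $\cI^{\mathsf D}$ is nonnegative and lower semicontinuous. Its only zero is the Dirac mass at $\int x\,\rd\mu_B$. It is infinite unless
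\begin{equation}\label{e:limSH}
\int x\,\rd\mu=\int x\,\rd\mu_B\quad\text{and}\quad\int_s^1(T_\mu-T_{\mu_B})\,\rd x\leq0\quad\text{for all }s\in[0,1].
\end{equation}
\item The measures $\mu_N=\frac1N\sum_i\delta_{(UB_NU^*)_{ii}}$ satisfy the large deviation principle with speed $\beta N^2$ and good rate function $\cI^{\mathsf D}$. That is, for every $\mu\in\cM([-\fK,\fK])$,
\begin{equation}\label{e:UBU}
\lim_{\delta\to0}\liminf_{N\to\infty}\frac{\log\bP(\mu_N\in\bB_\delta(\mu))}{\beta N^2}
=\lim_{\delta\to0}\limsup_{N\to\infty}\frac{\log\bP(\mu_N\in\bB_\delta(\mu))}{\beta N^2}=-\cI^{\mathsf D}(\mu).
\end{equation}
\end{enumerate}
\end{theorem}

The same argument gives \cite[Theorem 1.5]{BGH}. For a partition $\la$ with at most $N$ rows, write the Schur polynomial as $S_\la(x_1,\dots,x_N)=\sum_{\alpha\in\mathbb Z_{\geq0}^N}K_{\la\alpha}x^\alpha$. The coefficient $K_{\la\alpha}$ is symmetric in $\alpha$, and is the Kostka number when $\alpha$ is a partition. Put $m[\la]=\frac1N\sum_i\delta_{(\la_i+N-i)/N}$. Let $\cM^{\rm b}([0,\fK])$ be the set of probability measures on $[0,\fK]$ with density at most $1$. For $\nu\in\cM$ and $m\in\cM^{\rm b}([0,\fK])$, define
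\[
J(\nu,m)=2I(\nu,m)+\frac12\iint\log|x-y|\,\rd m(x)\rd m(y)-\frac12\iint\log\frac{e^x-e^y}{x-y}\,\rd\nu(x)\rd\nu(y)+\frac34 .
\]

\begin{theorem}\label{t:Kostka}
Let $\la^N$ be partitions with at most $N$ rows, such that the measures $m[\la^N]$ are supported on $[0,\fK]$ and converge weakly to $m_\la$. For $\mu\in\cM^{\rm b}([0,\fK])$, set
\[
\cI^{\mathsf K}(\mu)=\sup_{\nu\in\cM}\left\{\int_0^1(T_\mu(x)-x)T_\nu(x)\,\rd x-J(\nu,m_\la)\right\}.
\]
\begin{enumerate}
\item The function $\cI^{\mathsf K}$ is lower semicontinuous. Its only minimizer is the uniform measure on the interval of length one centered at $\int x\,\rd m_\la$. It is infinite unless \eqref{e:limSH} holds with $m_\la$ in place of $\mu_B$.
\item Let $\kappa_N(\delta)$ be the largest $K_{\la^N\eta}$ over the partitions $\eta$ with at most $N$ rows and $m[\eta]\in\bB_\delta(\mu)$. Then
\[
\lim_{\delta\to0}\liminf_{N\to\infty}\frac{\log\kappa_N(\delta)}{N^2}=\lim_{\delta\to0}\limsup_{N\to\infty}\frac{\log\kappa_N(\delta)}{N^2}=-\cI^{\mathsf K}(\mu).
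\]
\end{enumerate}
\end{theorem}

\begin{remark}
These are the two full large deviation principles in \cite{BGH}. That paper also gives upper bounds and partial lower bounds for $A_N+UB_NU^*$ and for Littlewood--Richardson coefficients, which we do not treat. No result of \cite{BGH} is used below.
\end{remark}

\section{Spherical Integral}\label{s:sp}

Section \ref{s:prel} collects the known results on which we rely. In Section \ref{s:der} we prove that $I$ is differentiable along step functions.

\subsection{Preliminaries}\label{s:prel}

The following theorem is also the starting point of \cite{BGH}, and is needed to define the rate function.

\begin{theorem}[{\cite[Theorem 1.1]{GZ}, \cite{GZadd}; see \cite[Section 1.1]{MM} for this formulation}]\label{t:GZ}
Let $A_N,B_N$ be self-adjoint matrices, real if $\beta=1$, with uniformly bounded norms and with spectral measures converging weakly to $\mu_A,\mu_B$. Then the limit \eqref{e:defI} exists, depends only on $(\mu_A,\mu_B)$, and is the same for $\beta=1$ and $\beta=2$.
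\end{theorem}

We use three further classical results.
\begin{itemize}
\item \emph{The Harish-Chandra--Itzykson--Zuber formula} \cite{HC,IZ}. Let $\Delta(y)=\prod_{i<j}(y_j-y_i)$. If $\beta=2$, $Y=\diag(y)$, and $\Delta(y)\Delta(b)\neq0$, then
\begin{equation}\label{e:HCIZ}
\int e^{\Tr(YUB_NU^*)}\,\rd U=\Big(\prod_{p=1}^{N-1}p!\Big)\frac{\det[e^{y_ib_j}]_{i,j\leq N}}{\Delta(y)\Delta(b)}.
\end{equation}
\item \emph{Pr\'ekopa's theorem} \cite{Pre}. If $f(x,y)$ is log-concave, then so is $y\mapsto\int f(x,y)\,\rd x$.
\item \emph{The G\"artner--Ellis theorem} \cite[Theorem 2.3.6]{DZ}. Let $Z^N$ be random vectors in $\bR^k$ and let $a_N\to\infty$. Suppose that $a_N^{-1}\log\bE e^{a_N\langle\theta,Z^N\rangle}\to L(\theta)$ for all $\theta\in\bR^k$, where $L$ is finite and differentiable. Then for every open set $G$ and every $z\in G$,
\begin{equation}\label{e:GE}
\liminf_{N\to\infty}\frac1{a_N}\log\bP(Z^N\in G)\geq-L^*(z),\qquad L^*(z)=\sup_\theta\{\langle\theta,z\rangle-L(\theta)\}.
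\end{equation}
\end{itemize}

We write $\nu_y$ for the empirical measure of the coordinates of a vector $y$. Put $\xi_i=X_{ii}$, so that $\mu_N=\nu_\xi$, and set
\[
a_N=\frac{\beta N^2}{2},\qquad\Lambda_N(y)=\frac1{a_N}\log\bE\exp\Big(\frac{a_N}{N}\sum_{i=1}^Ny_i\xi_i\Big),\qquad\Lambda(\nu)=2I(\nu,\mu_B).
\]
The vector $\xi$ is exchangeable and lies in $[-\fK,\fK]^N$. Hence $\Lambda_N$ is convex and symmetric, and
\[
|\Lambda_N(y)-\Lambda_N(y')|\leq\fK\,\rd_W(\nu_y,\nu_{y'}).
\]
By Theorem \ref{t:GZ}, $\Lambda$ is therefore $\fK$-Lipschitz on compactly supported measures. It extends to $\cM$ by continuity, and this is the meaning of $I(\nu,\mu_B)$ for $\nu\in\cM$. Approximating $\nu$ by compactly supported measures and using the same Lipschitz bound, we get
\begin{equation}\label{e:conv}
\Lambda_N(y^N)\longrightarrow\Lambda(\nu)\qquad\text{whenever }y^N\in\bR^N\text{ and }\rd_W(\nu_{y^N},\nu)\to0.
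\end{equation}

\subsection{Derivatives of the Spherical Integral}\label{s:der}

Fix $k\geq1$. For $N\geq k$, split the indices into the blocks $Q_p=\{i:(p-1)N/k<i\leq pN/k\}$, $1\leq p\leq k$. For $\theta\in\bR^k$, let $y^\theta\in\bR^N$ be equal to $\theta_p$ on $Q_p$. Define the vector $Z\in\bR^k$ of block traces and the function $L_k$ by
\[
Z_p=\frac1N\sum_{i\in Q_p}\xi_i,\qquad L_k(\theta)=\Lambda(\nu_\theta).
\]
By \eqref{e:conv},
\begin{equation}\label{e:Lk}
L_k(\theta)=\lim_{N\to\infty}\Lambda_N(y^\theta)=\lim_{N\to\infty}\frac1{a_N}\log\bE e^{a_N\langle\theta,Z\rangle}.
\end{equation}
Thus $L_k$ is finite, convex and symmetric, and $L_k(0)=0$.

\begin{proposition}\label{p:diff}
The function $L_k$ is differentiable at every point of $\bR^k$.
\end{proposition}

The proof rests on two lemmas, neither of which is new. The first combines Pr\'ekopa's theorem with the integral over Gelfand--Tsetlin patterns \cite{Bar}, in the spirit of Okounkov \cite{Ok}. It is also a limiting case of the log-concavity of the Dirichlet heat kernel of a convex domain \cite{BL}.

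\begin{lemma}\label{l:concave}
If $b_1<\dots<b_N$, then $y\mapsto\det[e^{y_ib_j}]_{i,j\leq N}$ is positive and log-concave on the chamber $\{y_1<\dots<y_N\}$.
\end{lemma}

\begin{proof}
The case $N=1$ is clear. For $N\geq2$, put $c_j=b_{j+1}-b_1$, so that $0<c_1<\dots<c_{N-1}$. Factor $e^{b_1y_i}$ out of the $i$-th row, which turns the first column into a column of ones. Taking differences of consecutive rows gives
\begin{align*}
\det[e^{y_ib_j}]_{i,j\leq N}&=e^{b_1\sum_iy_i}\det\big[e^{y_{i+1}c_j}-e^{y_ic_j}\big]_{i,j\leq N-1}\\
&=e^{b_1\sum_iy_i}\prod_{j=1}^{N-1}c_j\int\mathbf 1_{\{y_1<x_1<y_2<\dots<x_{N-1}<y_N\}}\det[e^{x_ic_j}]_{i,j\leq N-1}\,\rd x.
\end{align*}
The constraints define a convex set of pairs $(x,y)$. By induction, the integrand is positive on this set and log-concave in $(x,y)$. Pr\'ekopa's theorem completes the proof.
\end{proof}

The second lemma contains the simplest loop equation for the Haar measure. For $i\neq j$, put
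\[
u_{ij}=X_{ii}-X_{jj},\qquad v_{ij}=2\Re X_{ij},
\]
and let $\cF_{ij}$ be the $\sigma$-field generated by $X_{ii}+X_{jj}$ and the $X_{ll}$ with $l\neq i,j$. Since $\|X\|\leq\fK$, for every $i$ we have
\begin{equation}\label{e:row}
\sum_{j\neq i}v_{ij}^2\leq4\fK^2 .
\end{equation}

\begin{lemma}\label{l:rot}
For $\beta\in\{1,2\}$, $i\neq j$ and $s\in\bR$,
\[
\bE[u_{ij}^2\mid\cF_{ij}]=\bE[v_{ij}^2\mid\cF_{ij}],\qquad\bE[u_{ij}e^{su_{ij}}\mid\cF_{ij}]=s\,\bE[v_{ij}^2e^{su_{ij}}\mid\cF_{ij}].
\]
\end{lemma}

\begin{proof}
Conjugate $X$ by the real rotation of angle $\phi$ in the coordinate plane $(i,j)$. This preserves the law of $X$, fixes the variables which generate $\cF_{ij}$, and rotates the vector $(u_{ij},v_{ij})$ by the angle $2\phi$. So, given $\cF_{ij}$, this vector has the form $(r\cos\psi,r\sin\psi)$ with $\psi$ uniform and independent of $r$. The first identity is now clear. The second holds because
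\[
(r\cos\psi-sr^2\sin^2\psi)\,e^{sr\cos\psi}=\partial_\psi\big(r\sin\psi\,e^{sr\cos\psi}\big)
\]
has integral zero over the circle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:diff}]
By Theorem \ref{t:GZ}, $L_k$ depends only on $\mu_B$. We may therefore compute it with $\beta=2$, along $N=kn$, and with matrices $B_N$ having simple spectrum in $[-\fK,\fK]$. By symmetry we may assume $\theta_1\leq\dots\leq\theta_k$. Consider two kinds of directions $h\in\bR^k$:
\begin{enumerate}
\item[(a)] those with $h_p=h_q$ whenever $\theta_p=\theta_q$;
\item[(b)] $h=e_p-e_q$, where $p\neq q$ and $\theta_p=\theta_q$.
\end{enumerate}
Together they span $\bR^k$. We will show in both cases that the convex function $g(t)=L_k(\theta+th)$ satisfies
\begin{equation}\label{e:second}
g(t)+g(-t)-2g(0)=O(t^2)\qquad\text{as }t\to0.
\end{equation}
Then $g'(0)$ exists, and every subgradient of $L_k$ at $\theta$ has inner product $g'(0)$ with $h$. The subgradient is thus unique, which for a convex function means differentiability \cite[Theorem 25.1]{Rock}.

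\emph{Case} (a). Choose $t_0>0$ such that $\theta_p+th_p<\theta_q+th_q$ whenever $\theta_p<\theta_q$ and $|t|<t_0$. For such $t$ and for $\varepsilon>0$, the vector with coordinates $y_i(t)=y_i^{\theta+th}+\varepsilon i$ lies in the chamber, and it is affine in $t$. By \eqref{e:HCIZ} and Lemma \ref{l:concave}, both applied to $Ny(t)$, the function
\[
t\longmapsto\Lambda_N(y(t))+\frac1{N^2}\sum_{i<j}\log\big(y_j(t)-y_i(t)\big)
\]
is concave. If $y^\theta_i=y^\theta_j$, then $y_j(t)-y_i(t)=\varepsilon(j-i)$ does not depend on $t$, so these terms can be dropped from the sum. Now let $\varepsilon\to0$, and then $n\to\infty$. We find that $g+w$ is concave on $(-t_0,t_0)$, where
\[
w(t)=\frac1{k^2}\sum_{p,q\,:\,\theta_p<\theta_q}\log\big(\theta_q-\theta_p+t(h_q-h_p)\big).
\]
As $w$ is smooth, $0\leq g(t)+g(-t)-2g(0)\leq2w(0)-w(t)-w(-t)=O(t^2)$.

\emph{Case} (b). Let $g_N(t)=\Lambda_N(y^{\theta+th})$, and let $\bE_t$ be the expectation under the law tilted by $\exp(N\sum_ly_l^{\theta+th}\xi_l)$. For $i\in Q_p$ and $j\in Q_q$, this weight is $e^{Ntu_{ij}}$ times an $\cF_{ij}$-measurable factor. Lemma \ref{l:rot} gives $\bE_tu_{ij}=Nt\,\bE_tv_{ij}^2$, whence
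\[
g_N'(t)=\bE_t[Z_p-Z_q]=\frac1{Nn}\sum_{i\in Q_p,\,j\in Q_q}\bE_tu_{ij}=\frac tn\sum_{i\in Q_p,\,j\in Q_q}\bE_tv_{ij}^2 .
\]
By \eqref{e:row}, $|g_N'(t)|\leq4\fK^2|t|$. Integrating and letting $n\to\infty$ gives $|g(t)-g(0)|\leq2\fK^2t^2$, and \eqref{e:second} follows.
\end{proof}

\section{Large Deviation Principle for $UBU^*$}\label{s:UBU}

In this section we prove Theorem \ref{t:UBU}, for $\beta=1$ and $\beta=2$ at once. We work with the speed $a_N=\beta N^2/2$, for which the expected rate function is
\[
\Lambda^*(\mu)=\sup_{\nu\in\cM}\left\{\int_0^1T_\nu T_\mu\,\rd x-\Lambda(\nu)\right\}=2\cI^{\mathsf D}(\mu).
\]

\subsection{Study of the rate function}

For $\mu\in\cM([-\fK,\fK])$, define $z(\mu)\in\bR^k$ by $z_p(\mu)=\int_{(p-1)/k}^{p/k}T_\mu\,\rd x$.

\begin{proposition}\label{p:rate}
The function $\Lambda^*$ has the properties listed in Item 1 of Theorem \ref{t:UBU}. Moreover, for every $k$ and every $\mu\in\cM([-\fK,\fK])$,
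\begin{equation}\label{e:compare}
L_k^*(z(\mu))\leq\Lambda^*(\mu).
\end{equation}
\end{proposition}

\begin{proof}
The vector $z(\mu)$ is nondecreasing and $L_k$ is symmetric. By the rearrangement inequality, the supremum defining $L_k^*(z(\mu))$ may be restricted to nondecreasing $\theta$. For these,
\[
\langle\theta,z(\mu)\rangle-L_k(\theta)=\int_0^1T_{\nu_\theta}T_\mu\,\rd x-\Lambda(\nu_\theta)\leq\Lambda^*(\mu),
\]
which proves \eqref{e:compare}.

The choice $\nu=\delta_0$ shows that $\Lambda^*\geq0$. For $\nu\in\cM$, the map $\mu\mapsto\int T_\nu T_\mu\,\rd x$ is continuous on $\cM([-\fK,\fK])$ by dominated convergence. Hence $\Lambda^*$ is lower semicontinuous.

Let $\bar b=\int x\,\rd\mu_B$. By exchangeability, $\bE\xi_i=\frac1N\sum_jb_j\to\bar b$. Jensen's inequality and \eqref{e:conv} give $\Lambda(\nu)\geq\bar b\int x\,\rd\nu$, so $\Lambda^*(\delta_{\bar b})=0$. If $\mu$ is any zero of $\Lambda^*$, then \eqref{e:compare} says that $z(\mu)$ is a subgradient of $L_k$ at $0$. By Proposition \ref{p:diff}, $z(\mu)=\nabla L_k(0)=z(\delta_{\bar b})$. As this holds for every $k$, we get $\mu=\delta_{\bar b}$.

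Finally, the equality case of \eqref{e:SH} gives $\Lambda(\delta_t)=t\bar b$, so $\Lambda^*(\mu)\geq t(\int x\,\rd\mu-\bar b)$ for all $t\in\bR$. For $s\in(0,1)$ and $t>0$, take $y^N$ with $\lfloor(1-s)N\rfloor$ coordinates equal to $t$ and the others equal to $0$. Then \eqref{e:SH} and \eqref{e:conv} give $\Lambda(s\delta_0+(1-s)\delta_t)\leq t\int_s^1T_{\mu_B}\,\rd x$, so
\[
\Lambda^*(\mu)\geq t\int_s^1(T_\mu-T_{\mu_B})\,\rd x.
\]
Letting $|t|\to\infty$ in these bounds shows that $\Lambda^*(\mu)=\infty$ when \eqref{e:limSH} fails.
\end{proof}

\subsection{Large deviation upper bound}

The upper bound is Chebyshev's inequality, as in \cite{BGH}. Fix $\nu\in\cM$ and put $y_i=N\int_{(i-1)/N}^{i/N}T_\nu\,\rd x$, so that $\rd_W(\nu_y,\nu)\to0$. If $\sigma$ is a permutation which sorts $\xi$ in increasing order, then $\int T_\nu T_{\mu_N}\,\rd x=\frac1N\sum_iy_i\xi_{\sigma(i)}$. Summing over all permutations and using exchangeability,
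\[
\bE\exp\Big(a_N\int_0^1T_\nu T_{\mu_N}\,\rd x\Big)\leq N!\,e^{a_N\Lambda_N(y)}.
\]
Given $\varepsilon>0$, for small $\delta$ the event $\mu_N\in\bB_\delta(\mu)$ implies $\int T_\nu T_{\mu_N}\,\rd x\geq\int T_\nu T_\mu\,\rd x-\varepsilon$. On this choice of $\delta$,
\[
\frac1{a_N}\log\bP(\mu_N\in\bB_\delta(\mu))\leq\frac{\log N!}{a_N}+\Lambda_N(y)-\int_0^1T_\nu T_\mu\,\rd x+\varepsilon .
\]
We use \eqref{e:conv} and $\log N!=o(a_N)$, let $\varepsilon\to0$, and optimize over $\nu$. This gives
\begin{equation}\label{e:upper}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1{a_N}\log\bP(\mu_N\in\bB_\delta(\mu))\leq-\Lambda^*(\mu).
\end{equation}

\subsection{Large deviation lower bound}

By \eqref{e:Lk} and Proposition \ref{p:diff}, the G\"artner--Ellis bound \eqref{e:GE} holds for the block traces $Z$, with $L=L_k$. To pass from $Z$ to $\mu_N$, let $\bar\xi_i$ be the average of $\xi$ over the block containing $i$, and put
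\[
R_N=\frac1N\sum_{i=1}^N|\xi_i-\bar\xi_i|.
\]
The next proposition says that making $R_N$ small costs nothing, whatever the value of $Z$. Invariance under rotations within a block is also used in \cite[Section 2.3]{BGH}, to differentiate $I$ at an atom.

\begin{proposition}\label{p:flat}
Fix $k$ and $\varepsilon>0$. For all large $N$ and all Borel sets $G\subset\bR^k$,
\[
\bP(Z\in G,\ R_N\leq\varepsilon)\geq\tfrac12\,\bP(Z\in G).
\]
\end{proposition}

\begin{proof}
If $i\neq j$ lie in the same block $Q_p$, then $Z$ is $\cF_{ij}$-measurable. By Lemma \ref{l:rot} and \eqref{e:row},
\[
\bE\Big[\sum_{i\in Q_p}(\xi_i-\bar\xi_i)^2\,\Big|\,Z\Big]=\frac1{2|Q_p|}\sum_{\substack{i,j\in Q_p\\ i\neq j}}\bE[u_{ij}^2\mid Z]=\frac1{2|Q_p|}\sum_{\substack{i,j\in Q_p\\ i\neq j}}\bE[v_{ij}^2\mid Z]\leq2\fK^2.
\]
Summing over $p$ and using the Cauchy--Schwarz inequality, we get $\bE[R_N^2\mid Z]\leq2k\fK^2/N$. Hence $\bP(R_N>\varepsilon\mid Z)\leq1/2$ as soon as $N\geq4k\fK^2/\varepsilon^2$.
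\end{proof}

\begin{proof}[Proof of Theorem \ref{t:UBU}]
Item 1 is contained in Proposition \ref{p:rate}. For Item 2, fix $\mu\in\cM([-\fK,\fK])$ and $\delta>0$. Choose $k\geq8\fK/\delta$, and put $z=z(\mu)$ and $\theta=kz$. The quantile function of $\nu_\theta$ is obtained by averaging the monotone function $T_\mu$ over intervals of length $1/k$. Therefore $\rd_W(\nu_\theta,\mu)\leq2\fK/k\leq\delta/4$. Since $|Q_p|/N\to1/k$, we have $\rd_W(\nu_{y^\theta},\nu_\theta)\to0$, and also
\[
\rd_W(\mu_N,\nu_{y^\theta})\leq\frac1N\sum_{i=1}^N|\xi_i-y_i^\theta|\leq R_N+\sum_{p=1}^k\Big|Z_p-\frac{|Q_p|}N\theta_p\Big|\leq R_N+\|Z-z\|_1+o(1),
\]
with a deterministic $o(1)$. So for large $N$, the conditions $\|Z-z\|_1<\delta/4$ and $R_N\leq\delta/4$ imply $\mu_N\in\bB_\delta(\mu)$. Applying Proposition \ref{p:flat}, \eqref{e:GE} and \eqref{e:compare} in turn,
\[
\liminf_{N\to\infty}\frac1{a_N}\log\bP(\mu_N\in\bB_\delta(\mu))\geq\liminf_{N\to\infty}\frac1{a_N}\log\bP(\|Z-z\|_1<\delta/4)\geq-L_k^*(z)\geq-\Lambda^*(\mu).
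\]
Together with \eqref{e:upper}, this proves \eqref{e:UBU}. As $\cM([-\fK,\fK])$ is compact, \eqref{e:UBU} is equivalent to the full large deviation principle, and the rate function is good.
\end{proof}

\section{Large Deviation Principle for Kostka numbers}

In this section we deduce Theorem \ref{t:Kostka} from the same argument. Section \ref{s:UBU} used only the following facts about $\xi$ and $a_N$:
\begin{enumerate}
\item[(i)] $\xi$ is exchangeable with values in $[-\fK,\fK]^N$, and $N\log N=o(a_N)$;
\item[(ii)] $\xi$ satisfies \eqref{e:SH} for a deterministic $b\in[-\fK,\fK]^N$ with $\nu_b\to\mu_B$;
\item[(iii)] \eqref{e:conv} holds, and each $L_k(\theta)=\Lambda(\nu_\theta)$ is differentiable;
\item[(iv)] Proposition \ref{p:flat} holds, where any factor $e^{-o(a_N)}$ may replace $1/2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:Kostka}]
Write $\la=\la^N$. Let $\alpha\in\mathbb Z_{\geq0}^N$ be random with law $K_{\la\alpha}/S_\la(1^N)$. We check (i)--(iv) for $\xi=\alpha/N$ and $a_N=N^2$.

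If $K_{\la\alpha}\neq0$, then the decreasing rearrangement $\eta$ of $\alpha$ is dominated by $\la$ \cite[Section I.6]{Mac}. This gives (i), and also (ii), with $b$ the increasing rearrangement of $\la/N$ and $T_{\mu_B}(x)=T_{m_\la}(x)-x$. It also shows that $\alpha$ takes at most $M_N=(\fK N+1)^N=e^{o(N^2)}$ values.

For (iii), put $\ell_i=\la_i+N-i$. Weyl's character and dimension formulas, combined with \eqref{e:HCIZ}, give
\[
\frac{S_\la(e^{y_1},\dots,e^{y_N})}{S_\la(1^N)}=\prod_{i<j}e^{-\varphi(y_i,y_j)}\int e^{N\Tr(YUD_NU^*)}\,\rd U,\qquad S_\la(1^N)=\prod_{i<j}\frac{\ell_i-\ell_j}{j-i}.
\]
Here $U$ is unitary, $D_N=\diag(\ell/N)$ has spectral measure $m[\la]$, and
\[
\varphi(x,y)=\log\frac{e^x-e^y}{x-y}=\log\int_0^1e^{tx+(1-t)y}\,\rd t
\]
is smooth and $1$-Lipschitz in each variable. The ratio of Schur polynomials above is $e^{N^2\Lambda_N(y)}$. Hence \eqref{e:conv} holds with
\[
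\Lambda(\nu)=2I(\nu,m_\la)-\frac12\iint\varphi\,\rd\nu\,\rd\nu=J(\nu,m_\la)-c,\qquad c=\frac12\iint\log|x-y|\,\rd m_\la\,\rd m_\la+\frac34 .
\]
The corresponding $L_k$ differs by a smooth function from the one in Proposition \ref{p:diff} for the measure $m_\la$, so it is differentiable.

For (iv), we use the classical inequality $K_{\la,\alpha-e_i+e_j}\geq K_{\la\alpha}$ when $\alpha_i>\alpha_j$. It holds because, by the branching rule \cite[Section I.5]{Mac}, the coefficient in $S_\la$ of any monomial in the other variables is a sum of polynomials $(x_ix_j)^r(x_i^s+x_i^{s-1}x_j+\dots+x_j^s)$. Starting from any $\alpha$, make this move as long as two entries of one block differ by at least $2$. Each move decreases $\sum_i\alpha_i^2$, so the process stops. The final vector has the same $Z$ as $\alpha$, is at least as likely, and has $R_N\leq1/N$. Starting from the most likely $\alpha$ with $Z\in G$, we obtain
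\[
\bP(Z\in G,\ R_N\leq1/N)\geq M_N^{-1}\,\bP(Z\in G).
\]

Thus the conclusions of Section \ref{s:UBU} hold for $\mu_N=\nu_\xi$, with speed $N^2$ and rate function $\Lambda^*$. It remains to translate them. For $\mu\in\cM^{\rm b}([0,\fK])$, the function $T_\mu(x)-x$ is nondecreasing, so it is the quantile function of a measure $\rho$ on $[0,\fK]$. The map $\mu\mapsto\rho$ is an isometry for $\rd_W$, and
\[
\cI^{\mathsf K}(\mu)=\Lambda^*(\rho)-c .
\]
Item 1 now follows from Proposition \ref{p:rate}, since $\rho$ is the Dirac mass at $\int x\,\rd m_\la-\frac12$ exactly when $\mu$ is the stated uniform measure.

For Item 2, note that $|T_{m[\eta]}(x)-x-T_{\mu_N}(x)|\leq1/N$. So $\rd_W(m[\eta],\mu)$ and $\rd_W(\mu_N,\rho)$ differ by at most $1/N$. Moreover,
\[
\kappa_N(\delta)\leq S_\la(1^N)\,\bP\big(m[\eta]\in\bB_\delta(\mu)\big)\leq M_N\,\kappa_N(\delta).
\]
Finally, $N^{-2}\log S_\la(1^N)\to c$ by the dimension formula. Indeed, $\int_0^1\int_0^1\log|x-y|\,\rd x\,\rd y=-3/2$, and since the $\ell_i$ are distinct integers, the pairs with $|\ell_i-\ell_j|\leq\varepsilon N$ contribute only $O(\varepsilon\log(1/\varepsilon))$ to $N^{-2}\sum_{i<j}\log((\ell_i-\ell_j)/N)$. Both limits in Item 2 are therefore equal to $c-\Lambda^*(\rho)=-\cI^{\mathsf K}(\mu)$.
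\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields} 119 (2001), 256--274.

\bibitem{BGH} S.~Belinschi, A.~Guionnet and J.~Huang. Large deviation principles via spherical integrals. \emph{Probab. Math. Phys.} 3 (2022), 543--625. arXiv:2004.07117.

\bibitem{BAG} G.~Ben Arous and A.~Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108 (1997), 517--542.

\bibitem{BLP} P.~Br\"and\'en, J.~Leake and I.~Pak. Lower bounds for contingency tables via Lorentzian polynomials. \emph{Israel J. Math.} 253 (2023), 43--90.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

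\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 188 (2002), 461--515.

\bibitem{GZadd} A.~Guionnet and O.~Zeitouni. Addendum to: Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 216 (2004), 230--241.

\bibitem{HC} Harish-Chandra. Differential operators on a semisimple Lie algebra. \emph{Amer. J. Math.} 79 (1957), 87--120.

\bibitem{Horn} A.~Horn. Doubly stochastic matrices and the diagonal of a rotation matrix. \emph{Amer. J. Math.} 76 (1954), 620--630.

\bibitem{HM} J.~Huang and C.~McSwiggen. Asymptotics of generalized Bessel functions and weight multiplicities via large deviations of radial Dunkl processes. arXiv:2305.04131.

\bibitem{HMMS} J.~Huh, J.~P.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier. Logarithmic concavity of Schur and related polynomials. \emph{Trans. Amer. Math. Soc.} 375 (2022), 4411--4427.

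\bibitem{IZ} C.~Itzykson and J.-B.~Zuber. The planar approximation. II. \emph{J. Math. Phys.} 21 (1980), 411--421.

\bibitem{JP} S.~G.~G.~Johnston and J.~Prochno. The macroscopic shape of Gelfand--Tsetlin patterns and free probability. arXiv:2410.10754.

\bibitem{Mac} I.~G.~Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.

\bibitem{MM} A.~Maillard and J.-C.~Mourrat. Efficient computation of the asymptotics of extensive-rank HCIZ integrals. arXiv:2609.07771.

\bibitem{NSh} H.~Narayanan and S.~Sheffield. Large deviations for random hives and the spectrum of the sum of two random matrices. arXiv:2111.00421.

\bibitem{NSr} H.~Narayanan and P.~Srivastava. Deterministically approximating the volume of a Kostka polytope. arXiv:2503.06459.

\bibitem{Ok} A.~Okounkov. Why would multiplicities be log-concave? In \emph{The Orbit Method in Geometry and Physics}, Progr. Math. 213, Birkh\"auser, 2003, 329--347.

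\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Rock} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
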